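\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lf}{\mathcal{L}}
\newcommand{\s}{\mathcal{S}^{\downarrow}}
\newcommand{\dimH}{\dim_{\mathcal{H}}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\diam}{diam}

\title{The Dimension of Fragmentation Trees by Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Stephenson's formula for the Hausdorff dimension of the leaves of a general self-similar fragmentation tree. The lower bound comes from a percolation on the fragments seen at integer times, and the upper bound from Doob's maximal inequality. The proof uses no measure on the leaves and no Malthusian hypothesis. We also recover the encoding of the fragmentation by a compact measured $\R$-tree.
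\end{abstract}

\section{Introduction}

This paper is about the size of the family tree of a self-similar fragmentation. In such a process, a unit mass falls apart into pieces which go on breaking independently, a piece of mass $m$ running $m^{\alpha}$ times as fast as the original one. Besides the index $\alpha$, the law has two parameters. The erosion rate $c\geq0$ gives the speed at which pieces melt. The dislocation measure $\nu$, a measure on
\[
\s=\Big\{\mathbf{s}=(s_i)_{i\in\N}:\ s_1\geq s_2\geq\dots\geq0,\ \sum_i s_i\leq1\Big\},
\]
gives the rate at which they split in proportions $\mathbf{s}$. We take $\alpha<0$ throughout, and exclude the constant process $c=0$, $\nu=0$.

Haas and Miermont \cite{HM} built the tree when mass is conserved, and showed under an integrability condition that its leaves have dimension $1/|\alpha|$. Stephenson \cite{S} extended the construction to all $c$ and $\nu$, and found the dimension in terms of the nondecreasing function
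\[
\psi(p)=cp+\int_{\s}\Big(1-\sum_i s_i^p\Big)\,d\nu(\mathbf{s})\in[-\infty,\infty),\qquad p\geq0.
\]
His assumption is the following.
\begin{quote}
$\mathbf{(H)}$\quad There is $p_0\in[0,1]$ such that $-\infty<\psi(p_0)<0$.
\end{quote}
Since $\psi(1)\geq0$, we may always set
\[
p^*=\inf\{p>0:\ \psi(p)\geq0\}\in[0,1].
\]
Under $\mathbf{(H)}$, $\psi$ is continuous and strictly increasing on $[p_0,1]$, so $p^*$ is positive and is the unique zero of $\psi$, called the Malthusian exponent. The next statement therefore contains Theorem 1.1 of \cite{S}.

\begin{theo}\label{main}
Almost surely, the set of leaves of the fragmentation tree with parameters $(\alpha,c,\nu)$ either is countable or has Hausdorff dimension $p^*/|\alpha|$.
\end{theo}

The lower bound in \cite{S} goes through a measure on the leaves, built from limits of additive martingales. Its energy is estimated by tilting the law of the process and marking two leaves, after a truncation of $\nu$. Later papers treat larger classes of trees, and those we know also rest on such a measure. Rembart and Winkel \cite{RW} adapt the two-leaf method to recursively constructed trees. Their exponent is already an infimum like ours, so we do not claim the removal of $\mathbf{(H)}$ as new. Bertoin, Curien and Riera \cite{BCR} apply Frostman's lemma to the harmonic measure of a self-similar Markov tree, and Curien, Hu and Qian \cite{CHQ} deduce their lower bound from that result.

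Our contribution is a shorter proof. It rests on the fact that a distance in the tree is an integral of a power of the mass, and that mass only decreases along a branch. Distances can therefore be compared with masses path by path, in both directions, and first moments of the masses do the rest.

Several ingredients are borrowed. Bounding a dimension from below by the survival of a percolation is an idea of Hawkes \cite{Haw} and Lyons \cite{L}; see also \cite{LP}. Discarding small ratios is a familiar step in the theory of random recursive fractals \cite{F,MW}. Observing a homogeneous fragmentation at discrete times is the method of Bertoin and Rouault \cite{BR}. Covering the leaves by fragments of small mass is done in \cite{HM,S}, although we estimate the covering differently. No result of \cite{HM,S,RW,BCR,CHQ} is used in our proofs.

\medskip
\noindent\emph{Note:} we write $a=|\alpha|$. We set $0^q=0$ for every real $q$, and finite sets count as countable.

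\section{Background and notation}

\subsection{Self-similar fragmentation processes}

We recall the standard theory from \cite[Chapter 3]{B}. The measure $\nu$ integrates $1-s_1$ and does not charge $(1,0,0,\dots)$. Let $(\Pi(t))_{t\geq0}$ be the \emph{homogeneous} fragmentation with parameters $(c,\nu)$, and $(\F_t)$ its filtration. It is an exchangeable c\`adl\`ag process of partitions of $\N$, which starts from the single block $\N$ and gets finer with time. Almost surely, at all times, every block $B$ has a \emph{mass}
\[
|B|=\lim_{n\to\infty}\frac1n\#\big(B\cap\{1,\dots,n\}\big).
\]
A block of positive mass will be called a \emph{fragment}. Let $\B_t$ be the set of fragments of $\Pi(t)$, and $N_t\leq\infty$ their number. We say that $\Pi$ \emph{dies} if $N_t=0$ for some $t$, and that it \emph{survives} otherwise. The block containing $i$ is $\Pi_{(i)}(t)$, and its mass is $X_i(t)$. We need two facts.

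\medskip
\noindent\textbf{The branching property.} For $B\in\B_t$, let $\Pi^{t,B}$ be the restriction of $\Pi(t+\cdot)$ to $B$, relabelled by the increasing bijection from $B$ to $\N$. The relabelling divides all masses by $|B|$. For fixed $t$, conditionally on $\F_t$, the processes $\Pi^{t,B}$, $B\in\B_t$, are independent copies of $\Pi$.

\medskip
\noindent\textbf{The tagged fragment.} For each $i$, the process $-\log X_i$ is a right-continuous, possibly killed, subordinator with Laplace exponent $q\mapsto\psi(q+1)$. Moreover $X_i(t)$ is a size-biased pick from the masses at time $t$. Hence, for all $p>0$ and $t>0$,
\begin{equation}\label{moment}
E\Big[\sum_{B\in\B_t}|B|^p\Big]=E\big[X_i(t)^{p-1}\big]=e^{-t\psi(p)}\in(0,\infty].
\end{equation}
For $p<1$, the last equality is the L\'evy--Khintchine formula for exponential moments, whose two sides are finite or infinite together \cite[Theorem 25.17]{Sato}.

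\medskip
The fragmentation $\Pi^\alpha$ with parameters $(\alpha,c,\nu)$ is obtained from $\Pi$ by a time change. Its block containing $i$ at time $h$ is $\Pi_{(i)}(\tau_i(h))$, where
\begin{equation}\label{time}
\tau_i(h)=\inf\Big\{u:\ \int_0^uX_i(t)^a\,dt>h\Big\}
\qquad\text{and}\qquad\Pi_{(i)}(\infty)=\{i\}.
\end{equation}

\subsection{$\R$-trees}

In an $\R$-tree $(\T,d)$ with root $\rho$, we write $\llbracket x,y\rrbracket$ for the segment from $x$ to $y$, and $\hgt(x)=d(\rho,x)$. The tree is ordered by setting $x\leq y$ when $x\in\llbracket\rho,y\rrbracket$. Its maximal points are the \emph{leaves}, and form the set $\Lf(\T)$. The greatest common ancestor $x\wedge y$ satisfies
\begin{equation}\label{dist}
d(x,y)=\hgt(x)+\hgt(y)-2\hgt(x\wedge y).
\end{equation}
A metric space with a base point $\rho$ is an $\R$-tree if and only if it is connected and $0$-hyperbolic \cite[Theorem 3.40]{E}. The latter means that $x\cdot z\geq\min(x\cdot y,\,y\cdot z)$ for all $x,y,z$, where $x\cdot y=\frac12(d(\rho,x)+d(\rho,y)-d(x,y))$.

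\section{The fragmentation tree}

\subsection{Definition and statement}

For $i\neq j$, let $D_{ij}$ be the time at which $\Pi^\alpha$ separates $i$ from $j$. Let $D_{ii}$ be the time at which $i$ becomes a singleton of $\Pi^\alpha$. As in \cite{S}, the \emph{fragmentation tree} is a complete rooted $\R$-tree $\T$ with points $(Q_i)_{i\in\N}$ such that
\begin{equation}\label{gen}
\hgt(Q_i\wedge Q_j)=D_{ij}\ \text{ for all }i,j,
\qquad\text{and}\qquad
\bigcup_i\,\llbracket\rho,Q_i\rrbracket\ \text{ is dense}.
\end{equation}
These conditions prescribe all distances on a dense set, so they determine $\T$ up to isometry. The following is the other principal result of \cite{S}.

\begin{theo}\label{tree}
Almost surely, $\T$ exists and is compact, and the measures $\mu_n=\frac1n\sum_{i\leq n}\delta_{Q_i}$ converge weakly to a probability measure $\mu$. The pair $(\T,\mu)$ is a random variable for the Gromov--Hausdorff--Prokhorov topology, with the following properties.

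(i) Almost surely, for all $h\geq0$, every connected component $U$ of $\{\hgt>h\}$ has $\mu(U)>0$. Fix $h$, and condition on the masses of the components at all levels up to $h$. Then the trees $(\overline U,\mu(\cdot\mid U))$ at level $h$ are independent, and each has the law of $(\T,\mu)$ with distances multiplied by $\mu(U)^a$.

(ii) Given $(\T,\mu)$, let $P_1,P_2,\dots$ be independent with law $\mu$. Put $i\neq j$ in the same block at time $h$ when $\hgt(P_i\wedge P_j)>h$. The resulting process has the law of $\Pi^\alpha$.
\end{theo}

We construct $\T$ now. The measure $\mu$ plays no part in the proof of Theorem \ref{main}, so the assertions about it are proved in Appendix \ref{app}.

\subsection{The genealogy tree as a set of lineages}

\begin{defi}
A \emph{lineage} of length $\ell(x)\in[0,\infty]$ is a family $x=(x(t))_{0\leq t<\ell(x)}$, nonincreasing for inclusion, with $x(t)\in\B_t$ for all $t$. Its height is
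\[
\hgt(x)=\int_0^{\ell(x)}|x(t)|^a\,dt.
\]
\end{defi}

Note that $x(t)$ determines $x(s)$ for all $s\leq t$. From now on, $\T$ is the set of lineages and $\rho$ is the empty one. We write $x\leq y$ if $x$ is a restriction of $y$, let $x\wedge y$ be the longest common restriction, and define $d$ by \eqref{dist}. The first lemma bounds distances by masses, and shows in particular that heights are bounded.

\begin{lemma}\label{tail}
Almost surely, for every $b\in(0,a)$ there is $C_b<\infty$ such that, for all lineages $x$ and all $s<\ell(x)$,
\[
\int_s^{\ell(x)}|x(t)|^a\,dt\leq C_b\,|x(s)|^b.
\]
Consequently, if $x(s)\cap y(t)\neq\emptyset$, then $d(x,y)\leq2C_b\max(|x(s)|,|y(t)|)^b$.
\end{lemma}

\begin{proof}
Let $M(t)\leq1$ be the largest mass at time $t$. We have $\psi(2)\geq2c+\int(1-s_1)\,d\nu>0$. By \eqref{moment} and Jensen's inequality, $E[M(t)^\eta]\leq e^{-t\eta\psi(2)/2}$ for $0<\eta\leq2$. So almost surely $\int_0^\infty M(t)^\eta\,dt<\infty$ for all $\eta>0$. Since $|x(t)|^a\leq|x(s)|^bM(t)^{a-b}$ for $t\geq s$, we can take $C_b=\int_0^\infty M(t)^{a-b}\,dt$.

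For the last claim, suppose that $s\leq t$. Then $x(s)=y(s)$, and we apply the bound to both lineages at time $s$.
\end{proof}

For $r\in(0,1]$, let $\T^{(r)}$ be the set of lineages whose fragments all have mass at least $r$.

\begin{lemma}\label{anti}
A set of pairwise incomparable elements of $\T^{(r)}$ has at most $1/r$ members.
\end{lemma}

\begin{proof}
Two incomparable lineages have disjoint fragments at some time. Given finitely many such lineages, a late enough fragment of each thus provides disjoint sets of mass at least $r$.
\end{proof}

\begin{prop}\label{constr}
Almost surely, $(\T,d,\rho)$ is a compact $\R$-tree, and it is the fragmentation tree of $\Pi^\alpha$.
\end{prop}

\begin{proof}
Among the restrictions of a lineage, the height is a continuous and strictly increasing function of the length. Thus $d$ separates points, and the restrictions of $x$ form a segment from $\rho$ to $x$. The inequality $\hgt(x\wedge z)\geq\min(\hgt(x\wedge y),\hgt(y\wedge z))$ is clear, and gives both the triangle inequality and $0$-hyperbolicity. So $\T$ is an $\R$-tree, whose order is $\leq$.

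Given a Cauchy sequence $(x_n)$, let $y_n$ be the longest common restriction of the $x_m$, $m\geq n$. Then $d(x_n,y_n)\leq\sup_{m\geq n}d(x_n,x_m)\to0$, and the increasing sequence $(y_n)$ converges to its union. So $\T$ is complete.

The set $\T^{(r)}$ is stable under increasing unions, so each of its elements lies below a maximal one. By Lemma \ref{anti}, it is a finite union of segments. By Lemma \ref{tail}, cutting a lineage when its mass falls below $r$ moves it by at most $C_br^b$. So $\T$ is totally bounded, hence compact.

Finally, let $Q_i$ be the lineage which follows $\Pi_{(i)}(t)$ for as long as $X_i(t)>0$. By \eqref{time},
\[
\hgt(Q_i\wedge Q_j)=\int_0^\infty X_i(t)^a\,\mathbf{1}_{\{j\in\Pi_{(i)}(t)\}}\,dt=D_{ij}.
\]
If $t<\ell(x)$, the restriction of $x$ to $[0,t)$ lies below $Q_i$ for any $i\in x(t)$. Letting $t\uparrow\ell(x)$ gives the density required in \eqref{gen}.
\end{proof}

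\subsection{Leaves of the fragmentation tree}

The leaves are the lineages which cannot be extended. Call a leaf $x$ \emph{proper} if $\inf_t|x(t)|=0$. Let $\Lf_\infty$ be the set of lineages of infinite length. They are all proper leaves, because their heights are finite.

\begin{lemma}\label{leaves}
(i) Only countably many leaves are not proper.

(ii) If $\sup_{t\in\Q_+}N_t<\infty$, then $\Lf(\T)$ is countable.
\end{lemma}

\begin{proof}
Distinct leaves are incomparable, so (i) follows from Lemma \ref{anti}.

For (ii), let $x$ be a leaf of length $\ell>0$. Finitely many distinct lineages of length $\ell$ have distinct fragments at some rational time $t<\ell$. By the assumption, there are thus only finitely many lineages of length $\ell$, and we can choose one such $t$ for all of them. Any lineage $y$ with $\ell(y)\geq\ell$ and $y(t)=x(t)$ then extends $x$, and so equals $x$. Hence $x$ is the unique longest lineage which takes the value $x(t)$ at time $t$. There are only countably many pairs $(t,B)$ with $t\in\Q_+$ and $B\in\B_t$.
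\end{proof}

\section{The Hausdorff dimension of the leaves}

\subsection{The result}

\begin{theo}\label{dim}
Almost surely, $\dimH\Lf(\T)\leq p^*/a$. If $p^*>0$, then, almost surely, equality holds when $\Pi$ survives, and $\Lf(\T)$ is countable when $\Pi$ dies.
\end{theo}

This implies Theorem \ref{main}, the first assertion being enough when $p^*=0$.

\subsection{The lower bound}

Fix $p$ with $0<p<p^*$, so that $\psi(p)\in[-\infty,0)$.

\begin{lemma}\label{perco}
There is a measurable set of paths $A$, with $P(\Pi\in A)>0$, such that $\dimH\Lf_\infty\geq p/a$ whenever $\Pi\in A$.
\end{lemma}

\begin{proof}
By \eqref{moment} and monotone convergence, we can choose $\epsilon>0$ such that
\[
m=E\Big[\sum_{B\in\B_1}|B|^p\,\mathbf{1}_{\{|B|\geq\epsilon\}}\Big]>1.
\]
Consider the discrete tree whose $n$-th generation is $\B_n$, the parent of $B\in\B_{n+1}$ being the fragment $B'\in\B_n$ which contains it. Given $\Pi$, open the edges independently, the one from $B'$ to $B$ with probability
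\[
\big(|B|/|B'|\big)^p\,\mathbf{1}_{\{|B|\geq\epsilon|B'|\}}.
\]
The ratios telescope. So, given $\Pi$, a vertex $B$ belongs to the open cluster of the root with probability at most $|B|^p$.

By the branching property, this cluster is, unconditionally, a Galton--Watson tree with mean offspring $m>1$ and at most $1/\epsilon$ children per vertex. It therefore contains an infinite ray with positive probability. Let $Y$ be the conditional probability of this event given $\Pi$. We take for $A$ the set of paths for which $Y>0$ and the constants $C_b$ of Lemma \ref{tail} are finite. Then $P(\Pi\in A)>0$.

Now fix $\Pi\in A$, so that only the percolation is random. Every infinite open ray from the root is the sequence $(x(n))_{n\geq0}$ for some $x$ in
\[
K=\{x\in\Lf_\infty:\ |x(n+1)|\geq\epsilon|x(n)|\text{ for all integers }n\geq0\}.
\]
We then say that $x$ is open. We claim that, for every nonempty $V\subset K$,
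\begin{equation}\label{hit}
P(\text{some }x\in V\text{ is open}\mid\Pi)\leq\epsilon^{-2p}\,(\diam V)^{p/a},
\end{equation}
where the left side is read as an outer probability.

If $V=\{x\}$, the left side is at most $\inf_n|x(n)|^p=0$. Otherwise, let $n$ be the last integer at which all members of $V$ have the same fragment $B$. The left side is then at most $|B|^p$. Two members $x,y$ of $V$ differ at time $n+1$, so
\begin{equation}\label{sep}
\diam V\geq d(x,y)\geq\int_{n+1}^{n+2}|x(t)|^a\,dt\geq|x(n+2)|^a\geq\big(\epsilon^2|B|\big)^a.
\end{equation}
This proves \eqref{hit}.

Summing \eqref{hit} over any countable covering of $K$ by nonempty subsets $V_j$ gives
\[
\sum_j(\diam V_j)^{p/a}\geq\epsilon^{2p}\,Y>0.
\]
Hence $\dimH K\geq p/a$.
\end{proof}

\begin{prop}\label{lower}
Almost surely, if $\Pi$ survives or if $\Lf(\T)$ is uncountable, then $\dimH\Lf_\infty\geq p/a$.
\end{prop}

\begin{proof}
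Let $G$ be the event that $\Pi^{t,B}\in A$ for some $t\in\Q_+$ and $B\in\B_t$. The infinite lineages of $\Pi^{t,B}$ correspond to those of $\Pi$ which equal $B$ at time $t$, with distances multiplied by $|B|^a$. So $\dimH\Lf_\infty\geq p/a$ on $G$. Fix $\theta\in(0,1)$ with $P(\Pi\notin A)\leq\theta$. By the branching property,
\begin{equation}\label{trial}
P(G^c\mid\F_t)\leq\theta^{N_t},\qquad t\in\Q_+.
\end{equation}

If $\Pi$ survives, then $P(G^c\mid\F_n)\leq\theta$ for all integers $n$. This sequence tends to $\mathbf{1}_{G^c}$ by L\'evy's zero-one law, so $G$ holds almost surely on survival.

Next let $F\subset\Q_+$ be finite. Splitting according to the first $t\in F$ with $N_t\geq k$, we get from \eqref{trial} that $P(G^c,\ \max_{t\in F}N_t\geq k)\leq\theta^k$. Let $F$ increase to $\Q_+$, and then let $k\to\infty$. This shows that $G$ holds almost surely on $\{\sup_{t\in\Q_+}N_t=\infty\}$. By Lemma \ref{leaves}(ii), that event occurs whenever $\Lf(\T)$ is uncountable.
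\end{proof}

Letting $p\uparrow p^*$ along a sequence gives the lower bound in Theorem \ref{dim}. If $\Pi$ dies, then $\Lf_\infty$ is empty, so Proposition \ref{lower} also shows that $\Lf(\T)$ is almost surely countable in that case.

\subsection{The upper bound}

\begin{prop}\label{upper}
If $p\in(0,1]$ and $\psi(p)\geq0$, then $\dimH\Lf(\T)\leq p/a$ almost surely.
\end{prop}

\begin{proof}
The subordinator $-\log X_i$ has stationary independent increments. So, by \eqref{moment}, $X_i^{p-1}$ is a nonnegative right-continuous supermartingale started from $1$. For $r\in(0,1]$, set
\[
I_r=\Big\{i:\ \sup_{t\geq0}X_i(t)^{p-1}\geq r^{p-1}\Big\},
\qquad
R_r=\liminf_{n\to\infty}\frac1n\#\big(I_r\cap\{1,\dots,n\}\big).
\]
Doob's maximal inequality gives $P(i\in I_r)\leq r^{1-p}$, and Fatou's lemma then gives $E[R_r]\leq r^{1-p}$.

Say that a fragment, at any time, has \emph{scale} $r$ if its mass is in $(r/2,r]$. Such a fragment is contained in $I_r$, so a family of pairwise disjoint ones has at most $2R_r/r$ members. Take a maximal such family, and one lineage through each member. Every fragment of scale $r$ meets a member of the family. Fix $b\in(0,a)$. By Lemma \ref{tail}, the lineages which have a fragment of scale $r$ are therefore covered by at most $2R_r/r$ closed balls of radius $2C_br^b$.

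A proper leaf has a fragment of scale $r_k=2^{-k}$ for infinitely many $k$. So, for every $n$, the balls attached to the scales $r_k$, $k\geq n$, cover all proper leaves. Fix $q>p$. The sum of the $(q/b)$-th powers of their diameters is at most
\[
2(4C_b)^{q/b}\sum_{k\geq n}R_{r_k}\,r_k^{q-1}.
\]
This tends to $0$ almost surely, because $E\big[\sum_kR_{r_k}r_k^{q-1}\big]\leq\sum_kr_k^{q-p}<\infty$. The other leaves are countable by Lemma \ref{leaves}(i), so $\dimH\Lf(\T)\leq q/b$. Now let $q\downarrow p$ and $b\uparrow a$ along sequences.
\end{proof}

The infimum of the admissible values of $p$ is $p^*$. This completes the proof of Theorems \ref{dim} and \ref{main}.

\section{Some comments}

\subsection{Comparison with previous proofs}

Inequality \eqref{sep} does the work for which \cite{S} needs negative moments of an exponential functional. The union bound after it replaces the Malthusian measure, the tilted process, the two marked leaves and Frostman's lemma. Since the branching property is applied to $\Pi$ itself in Proposition \ref{lower}, there are no extinction probabilities of truncated processes to compare. In the upper bound, Lemma \ref{tail} replaces both the branching property along stopping lines and the moment estimates for the extinction time.

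The lower bound uses only the sign of $\psi(p)$, and the value $-\infty$ does no harm. This is why $\mathbf{(H)}$ is not needed. For instance, a conservative fragmentation has $\psi(1)=0$ and $\psi<0$ on $(0,1)$, and it always survives. Its leaves thus have dimension $1/|\alpha|$, without $\mathbf{(H)}$ and without the condition $\int(s_1^{-1}-1)\,d\nu<\infty$ of \cite{HM}.

The longer proofs do give more in other respects. They produce a natural measure on the leaves, which has its own interest. Those of \cite{RW,BCR,CHQ} also allow sizes to increase along a branch, whereas we use their monotonicity throughout.

\subsection{Proper leaves of finite length}

A proper leaf need not belong to $\Lf_\infty$, although the two notions are identified in Section 3.5 of the preprint version of \cite{S}. Suppose that $\nu(s_2>0)=\infty$. A fragment present at a rational time $t$ then splits in every interval $(t,t+\eta)$. So it contains a fragment of at most half its mass at some rational time of that interval. Iterating with $\eta=2^{-n}$ yields a lineage of finite length whose mass tends to $0$. This is the reason for covering by mass rather than by time in Proposition \ref{upper}, and for Lemma \ref{leaves}(ii).

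\appendix
\section{Proof of Theorem \ref{tree}}\label{app}

Existence and compactness were shown in Proposition \ref{constr}. Obtaining $\mu$ from empirical measures goes back to Aldous \cite{A}, and the use of the portmanteau theorem below follows \cite{S}. We do not need to construct the limit beforehand by an extension theorem.

\medskip
\noindent\emph{Convergence.} For $B\in\B_t$, let $U(t,B)=\{x\in\T:\ \ell(x)>t,\ x(t)=B\}$. Its members have a common restriction $z$ to $[0,t)$. By right-continuity of $\Pi$, any two of them agree a little beyond $t$. Two points $x,y$ of an $\R$-tree are in the same component of $\{\hgt>h\}$ exactly when $\hgt(x\wedge y)>h$. So $U(t,B)$ is a component of $\{\hgt>\hgt(z)\}$, it is open, and its closure is $U(t,B)\cup\{z\}$. All components at all levels arise in this way. By right-continuity of $X_i$, we have $Q_i\in U(t,B)$ if and only if $i\in B$. Hence $\mu_n(U(t,B))\to|B|$.

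As $\T$ is compact, $(\mu_n)$ has weak subsequential limits. Let $\mu$ be one of them. Take $i\in B$ and $s>t$ with $X_i(s)>0$. The portmanteau theorem gives
\[
X_i(s)\leq\mu\Big(\overline{U(s,\Pi_{(i)}(s))}\Big)\leq\mu(U(t,B))\leq|B|.
\]
Letting $s\downarrow t$, we find $\mu(U(t,B))=|B|>0$.

Any two sets $U(t,B)$ are nested or disjoint, so together with $\emptyset$ they form a $\pi$-system. For fixed $y$, the value $\hgt(x\wedge y)$ is the supremum of $\int_0^t|y(u)|^a\,du$ over the rational $t<\ell(y)$ with $x\in U(t,y(t))$, or $0$ if there is none. Also $\hgt(x)=\sup_i\hgt(x\wedge Q_i)$. Thus every function $d(\cdot,y)$ is measurable for the $\sigma$-field generated by the $\pi$-system, which is therefore the Borel $\sigma$-field. So the subsequential limit is unique, and $\mu_n\to\mu$.

\medskip
\noindent\emph{Measurability.} The finite tree $\bigcup_{i\leq n}\llbracket\rho,Q_i\rrbracket$, with the measure $\mu_n$, depends continuously on $(D_{ij})_{i,j\leq n}$. By compactness and \eqref{gen}, these measured trees converge to $(\T,\mu)$. Hence $(\T,\mu)=\Phi(D)$ for a measurable function $\Phi$ of the array $D=(D_{ij})$, and multiplying the array by a constant multiplies distances by that constant.

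\medskip
\noindent\emph{Proof of (i).} Two integers $i\neq j$ share a block of $\Pi^\alpha(h)$ exactly when $D_{ij}>h$. So the components $U$ of $\{\hgt>h\}$ correspond to the non-singleton blocks $B=\{i:Q_i\in U\}$ of $\Pi^\alpha(h)$, and $\mu(U)=|B|$. We list them by the least element of $B$. The tree $\overline U$, rooted at its lowest point and equipped with $(Q_i)_{i\in B}$, satisfies \eqref{gen} for the array $(D_{ij}-h)_{i,j\in B}$. Since $U$ is open and $\mu_n(U)\to\mu(U)$, the empirical measures of these points converge to $\mu(\cdot\mid U)$. After increasing relabelling of $B$, we thus have
\[
\big(\overline U,\mu(\cdot\mid U)\big)=\Phi\big((D_{ij}-h)_{i,j\in B}\big).
\]
By the defining self-similarity of $\Pi^\alpha$, given $(\Pi^\alpha(u))_{u\leq h}$, these arrays are independent, and the one indexed by $B$ is a copy of $D$ multiplied by $|B|^a$. The masses of the components at levels up to $h$ are functions of $(\Pi^\alpha(u))_{u\leq h}$, so (i) follows.

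\medskip
\noindent\emph{Proof of (ii).} Fix $k$, and let $J_1,\dots,J_k$ be independent uniform elements of $\{1,\dots,n\}$, independent of $\Pi$. Given $\Pi$, the points $Q_{J_i}$ are independent with law $\mu_n$. The function $(x,y)\mapsto\hgt(x\wedge y)$ is continuous, so $(D_{J_iJ_j})_{i,j\leq k}$ converges in law to $(\hgt(P_i\wedge P_j))_{i,j\leq k}$ as $n\to\infty$. The $J_i$ are distinct with probability tending to $1$. Conditionally on this event, $(D_{J_iJ_j})_{i,j\leq k}$ has the law of $(D_{ij})_{i,j\leq k}$, by exchangeability. The two partition-valued processes therefore have separation times with the same joint law, and these times determine them. \qed

\begin{thebibliography}{99}

\bibitem{HM} B.~Haas and G.~Miermont, ``The genealogy of self-similar fragmentations with negative index as a continuum random tree,'' \emph{Electron. J. Probab.}, vol.~9, pp.~57--97, 2004.

\bibitem{S} R.~Stephenson, ``General fragmentation trees,'' \emph{Electron. J. Probab.}, vol.~18, no.~101, pp.~1--45, 2013. Numbering refers to the March 2013 preprint, arXiv:1303.6873.

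\bibitem{RW} F.~Rembart and M.~Winkel, ``Recursive construction of continuum random trees,'' \emph{Ann. Probab.}, vol.~46, pp.~2715--2748, 2018.

\bibitem{BCR} J.~Bertoin, N.~Curien and A.~Riera, \emph{Self-similar Markov trees and scaling limits}. arXiv:2407.07888.

\bibitem{CHQ} N.~Curien, X.~Hu and D.~Qian, ``Critical self-similar Markov trees.'' arXiv:2603.16408.

\bibitem{Haw} J.~Hawkes, ``Trees generated by a simple branching process,'' \emph{J. London Math. Soc. (2)}, vol.~24, pp.~373--384, 1981.

\bibitem{L} R.~Lyons, ``Random walks and percolation on trees,'' \emph{Ann. Probab.}, vol.~18, pp.~931--958, 1990.

\bibitem{LP} R.~Lyons and Y.~Peres, \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.

\bibitem{F} K.~J. Falconer, ``Random fractals,'' \emph{Math. Proc. Cambridge Philos. Soc.}, vol.~100, pp.~559--582, 1986.

\bibitem{MW} R.~D. Mauldin and S.~C. Williams, ``Random recursive constructions: asymptotic geometric and topological properties,'' \emph{Trans. Amer. Math. Soc.}, vol.~295, pp.~325--346, 1986.

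\bibitem{BR} J.~Bertoin and A.~Rouault, ``Discretization methods for homogeneous fragmentations,'' \emph{J. London Math. Soc. (2)}, vol.~72, pp.~91--109, 2005.

\bibitem{B} J.~Bertoin, \emph{Random Fragmentation and Coagulation Processes}. Cambridge University Press, 2006.

\bibitem{Sato} K.~Sato, \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press, 1999.

\bibitem{E} S.~N. Evans, \emph{Probability and Real Trees}, vol.~1920 of Lecture Notes in Mathematics. Springer, 2008.

\bibitem{A} D.~Aldous, ``The continuum random tree III,'' \emph{Ann. Probab.}, vol.~21, pp.~248--289, 1993.

\end{thebibliography}

\end{document}
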